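\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\iv}[2]{\langle #1,#2\rangle}

\title{Dirac's problem for symmetric line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arrangement of $n$ lines in the real projective plane, let $r$ be the largest number of vertices on one line. We construct arrangements of $n=120N+9$ lines with $r=n/2-5/2$ for every $N\ge1$. The best infinite family previously known, due to Felsner, has $r=n/2-3/2$. We also construct arrangements with $r\le\lfloor n/2\rfloor$ for every $n\equiv11\pmod{12}$ with $n\ge71$, which settles the case left open by Akiyama, Ito, Kobayashi, and Nakamura. Both constructions adjoin complete orbits of a small dihedral group to a grid. Large groups cannot be used in this way: we prove that $r\ge n/2-1$ whenever the arrangement is not a pencil and has a projective symmetry of order at least $40\sqrt n$. This answers a question of Lund, Purdy, and Smith in a range that contains their pseudoline counterexamples for large $n$.
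\end{abstract}
\maketitle

\section{Introduction}

A \emph{vertex} of a finite arrangement $\A$ of lines in $\PP^2(\R)$ is a point on at least two of its lines. Write $r(\A)$ for the largest number of vertices on a line of $\A$, and $t(n)$ for the minimum of $r(\A)$ over all arrangements of $n$ lines other than pencils. Dually, every noncollinear set of $n$ points has a point on at least $t(n)$ connecting lines, and $t(n)$ is the largest number with this property. Dirac~\cite{Dir51} proposed that $t(n)$ is about $n/2$. The \emph{strong Dirac conjecture} asserts that $t(n)\ge n/2-c$ for an absolute constant $c$. Han~\cite{Han17} deduced $t(n)\ge n/3+1$ from an inequality of Langer; see~\cite{KL26} for a recent account.

Upper bounds come from symmetric configurations. Gr\"unbaum~\cite{Gru72,Gru09} found several small arrangements with $r$ well below $n/2$. For unbounded $n$, Felsner's hexagonal examples have $n\equiv7\pmod{12}$ and $r=n/2-3/2$; see~\cite[p.~313]{BMP05}. Lund, Purdy, and Smith~\cite[Section~2]{LPS14} point out that no infinite family with $r<n/2-3/2$ was known. Akiyama, Ito, Kobayashi, and Nakamura~\cite{AIKN11} proved that $t(n)\le\lfloor n/2\rfloor$ for all sufficiently large $n\not\equiv11\pmod{12}$, and left the remaining residue class as an open problem. For pseudolines the conjecture fails: there are examples with $r\le4n/9$ and a rotational symmetry of order $(n-1)/3$~\cite{LPS14}. Lund, Purdy, and Smith therefore asked whether it holds for straight arrangements with dihedral symmetry~\cite[Problem~4]{LPS14}.

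Our examples resemble Silva's construction of a simplicial arrangement of $51$ lines~\cite{Sil26}. He keeps a classical arrangement fixed, adjoins a full orbit of its symmetry group at a parameter value that produces many concurrences, and checks the incidences on orbit representatives. Each of his lines carries $20$ or $22$ vertices, so his example also has $r=n/2-7/2$. In our infinite families we take a grid and adjoin many orbits. The parameters to be tuned are then the numbers of orbits of each type.

In the following statement, $s$ ranges over the integers, and a line is given by its equation in the affine plane.

\begin{theorem}\label{thm:main}
For $N\ge1$, let $\A_N$ consist of the line at infinity and the lines
\begin{align*}
 &x=s,\quad y=s && (|s|\le9N),\\
 &2x=s,\quad 2y=s && (|s|\le6N,\ s\text{ odd}),\\
 &x\pm y=s && (|s|\le8N),\\
 &2x\pm y=s,\quad x\pm2y=s && (|s|\le5N).
\end{align*}
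Then $\A_N$ has $n=120N+9$ lines, and
\[
 r(\A_N)=60N+2=\frac n2-\frac52 .
\]
In particular, the strong Dirac conjecture is false with any constant $c<5/2$, even for large $n$.
\end{theorem}

\begin{theorem}\label{thm:eleven}
If $n\equiv11\pmod{12}$ and $n\ge71$, then $t(n)\le\lfloor n/2\rfloor$.
\end{theorem}

\begin{theorem}\label{thm:rotation}
Let $\A$ be an arrangement of $n$ real lines that is not a pencil. If $\A$ is invariant under a projective transformation of finite order $k\ge40\sqrt n$, then $r(\A)\ge n/2-1$.
\end{theorem}

The strong Dirac conjecture itself is not decided here, and neither is its dihedral case for groups of small order.

Section~\ref{sec:construction} describes $\A_N$ as a union of orbits, and Section~\ref{sec:incidences} proves Theorem~\ref{thm:main}. Section~\ref{sec:eleven} treats the residue class $11$ modulo $12$. Section~\ref{sec:rotation} proves Theorem~\ref{thm:rotation}, using a bound of Beukers and Smyth. Section~\ref{sec:ratios} explains the coincidence that selects the numbers $9,6,8,5$. No computer calculation is used.

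\section{The construction}\label{sec:construction}

Let $W$ be the symmetry group of the square, acting by signed permutations of $(x,y)$. We keep fixed the square grid with its diagonals,
\[
 \mathcal G_N=\{\ell_\infty\}\ \cup\bigcup_{s=0}^{9N}W\cdot\{x=s\}\ \cup\bigcup_{s=0}^{8N}W\cdot\{x-y=s\},
\]
and adjoin the two sets of orbits
\[
 \cO_N=\bigcup_{s=1}^{3N}W\cdot\{x=s-\tfrac12\},\qquad
 \cO'_N=\bigcup_{s=0}^{5N}W\cdot\{2x+y=s\}.
\]
Then $\A_N=\mathcal G_N\cup\cO_N\cup\cO'_N$. The number of lines is
\[
 1+2(18N+1)+2(16N+1)+12N+4(10N+1)=120N+9 .
\]
The line $\ell_\infty$ contains eight vertices. Every other line is equivalent under $W$ to one of
\begin{enumerate}
\item[(i)] $x=a$, with $a\in\Z$ and $0\le a\le9N$;
\item[(ii)] $x=a$, with $a\in\Z+\frac12$ and $0<a\le3N-\frac12$;
\item[(iii)] $x-y=a$, with $a\in\Z$ and $0\le a\le8N$;
\item[(iv)] $2x+y=a$, with $a\in\Z$ and $0\le a\le5N$.
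\end{enumerate}

To record intersections, put
\[
 \iv cR=\{c+s: s\in\Z,\ |s|\le R\},\qquad
 \iv cR^\circ=\{c+s: s\text{ odd},\ |s|\le R\}.
\]
We use $y$ as the coordinate on lines of types (i) and (ii), and $x$ on lines of types (iii) and (iv). Substitution gives Table~\ref{tab:cuts}.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Family & on $x=a$ & on $x-y=a$ & on $2x+y=a$\\
\midrule
$x=s$    & parallel & $x\in\iv0{9N}$ & $x\in\iv0{9N}$\\
$2x=s$   & parallel & $2x\in\iv0{6N}^\circ$ & $2x\in\iv0{6N}^\circ$\\
$y=s$    & $y\in\iv0{9N}$ & $x\in\iv a{9N}$ & $2x\in\iv a{9N}$\\
$2y=s$   & $2y\in\iv0{6N}^\circ$ & $2x\in\iv{2a}{6N}^\circ$ & $4x\in\iv{2a}{6N}^\circ$\\
$x+y=s$  & $y\in\iv{-a}{8N}$ & $2x\in\iv a{8N}$ & $x\in\iv a{8N}$\\
$x-y=s$  & $y\in\iv a{8N}$ & parallel & $3x\in\iv a{8N}$\\
$2x+y=s$ & $y\in\iv{-2a}{5N}$ & $3x\in\iv a{5N}$ & parallel\\
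$2x-y=s$ & $y\in\iv{2a}{5N}$ & $x\in\iv{-a}{5N}$ & $4x\in\iv a{5N}$\\
$x+2y=s$ & $2y\in\iv{-a}{5N}$ & $3x\in\iv{2a}{5N}$ & $3x\in\iv{2a}{5N}$\\
$x-2y=s$ & $2y\in\iv a{5N}$ & $x\in\iv{2a}{5N}$ & $5x\in\iv{2a}{5N}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The points cut on the representative lines by the ten families of $\A_N$.}
\label{tab:cuts}
\end{table}

\section{Incidences and proof of the bound}\label{sec:incidences}

The \emph{denominator} of a finite vertex on a representative line is the denominator of its coordinate in lowest terms. Let $v_q$ be the number of vertices of denominator $q$ on that line. Table~\ref{tab:cuts} shows that $q\le5$. Including the point at infinity, the line has $1+v_1+\dots+v_5$ vertices.

\begin{proposition}\label{prop:counts}
Every representative line satisfies the upper bounds in the corresponding row of Table~\ref{tab:counts}.
\end{proposition}

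\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Type & $v_1$ & $v_2$ & $v_3$ & $v_4$ & $v_5$ & Vertices\\
\midrule
(i)   & $46N+1$ & $14N$ & $0$ & $0$ & $0$ & $60N+2$\\
(ii)  & $22N-1$ & $22N$ & $0$ & $16N$ & $0$ & $60N$\\
(iii) & $34N+1$ & $14N$ & $12N$ & $0$ & $0$ & $60N+2$\\
(iv), $a=5N$ & $22N+1$ & $10N$ & $12N$ & $8N$ & $8N$ & $60N+2$\\
(iv), $a<5N$ & $22N$ & $10N$ & $12N$ & $8N$ & $8N+1$ & $60N+2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds for the numbers of vertices, by denominator.}
\label{tab:counts}
\end{table}

\begin{proof}
All ranges below are read from Table~\ref{tab:cuts}. We use repeatedly that, among at most $qm$ consecutive integers, at most $(q-1)m$ are not divisible by $q$.

\emph{Type} (i). The integral vertices satisfy
$|y|\le\max(9N,\,a+8N,\,2a+5N)\le23N$.
At every other vertex, $2y$ is odd and $|2y|\le\max(6N,\,a+5N)\le14N$.

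\emph{Type} (ii). Here $2a$ is odd and at most $6N-1$. The integral vertices satisfy
$|y|\le\max(9N,\,2a+5N)\le11N-1$.
Those of denominator $2$ come from the families $2y=s$ and $x\pm y=s$, and satisfy $|2y|\le2a+16N\le22N-1$. The families $x\pm2y=s$ give vertices of denominator $4$, with $|4y|\le2a+10N\le16N-1$.

\emph{Type} (iii). The integral vertices lie in $[-13N,21N]$.

For denominator $2$, suppose first that $a\ge2N$. Then the odd number $2x$ lies in $[-6N,22N]$, which leaves $14N$ values. If $a<2N$, it lies in $[a-8N,a+8N]$, which leaves at most $8N+1$ values.

For denominator $3$, we have $3x\in[a-5N,2a+5N]$. When $a=8N$ this is $[3N,21N]$, which contains $12N$ nonmultiples of $3$. When $a<8N$, the interval contains at most $18N$ integers.

\emph{Type} (iv). The integral vertices lie in $[-9N,\max(9N,a+8N)]$. This gives $v_1\le22N+1$, and $v_1\le22N$ if $a<5N$.

For denominator $2$, the odd number $2x$ lies in $[-6N,14N]$ if $a\ge3N$, and in $[a-9N,a+9N]$ if $a<3N$. Hence $v_2\le\max(10N,9N+1)=10N$.

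For denominators $3$, $4$, and $5$, respectively,
\begin{align*}
 3x&\in[a-8N,\ \max(a+8N,\,2a+5N)],\\
 4x&\in[\min(a-5N,\,2a-6N),\ 2a+6N],\\
 5x&\in[2a-5N,\ 2a+5N].
\end{align*}
For $a=5N$ these intervals are $[-3N,15N]$, $[0,16N]$, and $[5N,15N]$. They contain $12N$ nonmultiples of $3$, $8N$ odd numbers, and $8N$ nonmultiples of $5$. For $a<5N$ they contain at most $18N$, $16N$, and $10N+1$ integers. Thus $v_3\le12N$, $v_4\le8N$, and $v_5\le8N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lines were counted in Section~\ref{sec:construction}, and Proposition~\ref{prop:counts} gives $r(\A_N)\le60N+2$. On the line $x=9N$, the sets
\[
 \iv0{9N},\qquad\iv{\pm9N}{8N},\qquad\iv{\pm18N}{5N}
\]
cover all integers $y$ in $[-23N,23N]$. The sets $\iv0{6N}^\circ$ and $\iv{\pm9N}{5N}$ cover all odd values of $2y$ in $[-14N,14N]$. This line therefore has exactly $1+(46N+1)+14N=60N+2$ vertices.
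\end{proof}

\section{The residue class \texorpdfstring{$11$ modulo $12$}{11 modulo 12}}\label{sec:eleven}

We now use the hexagonal symmetry of Felsner's examples. Identify the affine plane with $\{x+y+z=0\}\subset\R^3$. Fix $M\ge6$ and put $b=M-3$. Let $\cH_M$ consist of the line at infinity and the lines
\begin{align*}
 &x=s,\quad y=s,\quad z=s && (s\in\Z,\ |s|\le M),\\
 &x-y=s,\quad y-z=s,\quad z-x=s && (s\in\Z,\ |s|\le b),\\
 &2x=s,\quad 2y=s,\quad 2z=s && (s=\pm1,\pm3).
\end{align*}
It has $1+3(2M+1)+3(2M-5)+12=12M+1$ lines. It is invariant under permutations of the coordinates and under the central inversion. The twelve adjoined lines in the last row concentrate the maximum number of vertices on a single orbit, which can then be dealt with by two deletions.

\begin{proposition}\label{prop:hex}
The six lines $x=\pm M$, $y=\pm M$, $z=\pm M$ contain at most $6M$ vertices of $\cH_M$ each. Every other line of $\cH_M$ contains at most $6M-1$ vertices.
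\end{proposition}

\begin{proof}
The line at infinity has six vertices. By symmetry there are three further cases.

\emph{The line $z=a$, with $a\in\Z$ and $0\le a\le M$.} Its finite vertices are given by
\begin{gather*}
 x\in\iv0M\cup\iv{-a}M\cup\iv ab\cup\iv{-2a}b,\\
 2x\in\iv{-a}b\cup\iv03^\circ\cup\iv{-2a}3^\circ .
\end{gather*}
If $a=M$, the integral values of $x$ lie in $[-3M+3,2M-3]$ and the odd values of $2x$ lie in $[-2M-3,3]$. The line has at most
\[
 1+(5M-5)+(M+4)=6M
\]
vertices. If $a<M$, the integral values lie in $[-3M+5,2M-4]$, and there are at most $(b+1)+8=M+6$ odd values of $2x$. The total is at most $1+(5M-8)+(M+6)=6M-1$.

\emph{The line $x-y=a$, with $0\le a\le b$.} The four lines $2z=s$ contribute four vertices. The other finite vertices are given by
\begin{gather*}
 y\in\iv0M\cup\iv{-a}M,\qquad 3y\in\iv{-a}b\cup\iv{-2a}b,\\
 2y\in\iv{-a}M\cup\iv03^\circ\cup\iv{-2a}3^\circ .
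\end{gather*}
The integral values of $y$ lie in $[-a-M,M]$, so there are at most $3M-2$ of them. Since $a\le M-3$, all the listed values of $2y$ lie in $\iv{-a}M$, which contains at most $M+1$ odd numbers. The values of $3y$ lie among $a+2b+1\le3b+1$ consecutive integers, of which at most $2b+1=2M-5$ are not divisible by $3$. The total is at most
\[
 1+4+(3M-2)+(M+1)+(2M-5)=6M-1 .
\]

\emph{The line $2z=a$, with $a\in\{1,3\}$.} The families $x=s$, $y-z=s$, and $2y=s$ meet it where $x$ is an integer. The corresponding values lie in $\iv0M$, $\iv{-a}b$, and $[-3,1]$, hence in $[-M,M]$. Exchanging $x$ and $y$ accounts in the same way for the families $y=s$, $z-x=s$, and $2x=s$. The family $x-y=s$ has $2M-5$ lines. The total is at most $1+2(2M+1)+(2M-5)=6M-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Write $n=12M-1$, so that $M\ge6$. Delete from $\cH_M$ the two lines
\[
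 y-z=\pm(M-5).
\]
The remaining arrangement has $n$ lines and is not a pencil. Consider the points
\[
 P=\bigl(M,\,-\tfrac52,\,\tfrac52-M\bigr),\qquad Q=(5-3M,\,2M-5,\,M).
\]
Both lie on $y-z=M-5$. At $P$, the differences $x-y$ and $z-x$ are not integers, while $2y$ and $2z$ are odd and at most $-5$. So the only other line of $\cH_M$ through $P$ is $x=M$. At $Q$, the numbers $|x|$, $|y|$, $|x-y|$, and $|z-x|$ all exceed $M$. So the only other line through $Q$ is $z=M$. Thus $P$ and $Q$ cease to be vertices after the deletion.

The deleted pair is invariant under $y\leftrightarrow z$ and under the central inversion. Applying these symmetries to $P$ and $Q$ shows that each of the six lines $x=\pm M$, $y=\pm M$, $z=\pm M$ loses a vertex. Deletion creates no vertices, so Proposition~\ref{prop:hex} gives $r\le6M-1=\lfloor n/2\rfloor$.
\end{proof}

Together with the theorem of~\cite{AIKN11} quoted in the introduction, this gives the following.

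\begin{corollary}
For every sufficiently large $n$, we have $t(n)\le\lfloor n/2\rfloor$.
\end{corollary}

\section{Rotations of large order}\label{sec:rotation}

A concurrence between lines from rotation orbits is an equation in roots of unity. Poonen and Rubinstein~\cite{PR98} used this observation for the diagonals of a regular polygon. Our orbits have arbitrary radii and phases, so we need a bound that does not depend on the coefficients of the equation.

\begin{theorem}[Beukers--Smyth~\cite{BS02}]\label{thm:BS}
Let $f\in\C[X^{\pm1},Y^{\pm1}]$ be nonzero, with Newton polygon of area $V$. Suppose that $f$ has no factor $X^iY^j-\omega$ with $(i,j)\ne(0,0)$ and $\omega$ a root of unity. Then at most $22V$ pairs of roots of unity are zeros of $f$.
\end{theorem}

Let the rotations of the plane through multiples of $2\pi/k$ act on lines, and fix the line $\ell=\{x=1\}$. Write an affine line as
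\[
 x\cos\theta+y\sin\theta=d,\qquad d\ge0,
\]
and put $w=e^{i\theta}$. Along an orbit, the \emph{radius} $d$ is constant and $w$ runs through a coset of the $k$th roots of unity. Call two distinct lines a \emph{coincident pair} if neither equals $\ell$ and they pass through the same finite point of $\ell$.

\begin{proposition}\label{prop:pairs}
Consider two orbits, possibly equal, with radii $d$ and $e$. If $\{d,e\}\ne\{0,1\}$, there are at most $66$ coincident pairs with one line from each orbit.
\end{proposition}

\begin{proof}
A line with $w\ne\pm1$ meets $\ell$ at
\[
 y=g_d(w)=i\,\frac{2dw-w^2-1}{w^2-1}.
\]
The lines with parameters $(d,w)$ and $(e,v)$ meet $\ell$ at the same point only if
\[
 F(w,v)=dw(v^2-1)-ev(w^2-1)+w^2-v^2=0 .
\]
The Newton polygon of $F$ has area at most $3$. Rescaling $w$ and $v$ turns the two cosets into groups of roots of unity. By Theorem~\ref{thm:BS}, it is enough to show that every coincident pair is a zero of one fixed factor of $F$ that has no binomial factor.

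If $d=e=0$, the lines meet at the origin, and there is no coincident pair. If $d=e=1$, there is none because no three tangents of a circle are concurrent.

If $d=e\notin\{0,1\}$, then
\[
 F=(v-w)(dwv+d-w-v).
\]
The first factor vanishes only when the lines are equal. The second has four terms and is irreducible, since $d^2\ne1$.

If $d=1$ and $e\notin\{0,1\}$, then
\[
 F=(w-1)\bigl(w(1-ev)+v(v-e)\bigr).
\]
We have $w\ne1$. The second factor again has four terms, and it is irreducible since $e^2\ne1$. The case $e=1$ is symmetric.

It remains to consider $d\ne e$ with $d,e\ne1$. A binomial factor would make $F$ vanish on a curve $(w,v)=(\alpha u^p,\beta u^q)$, where $\alpha\beta\ne0$ and $p,q$ are coprime integers. If $p=0$, the coefficients of $v^2$ and $v^0$ in $F(\alpha,v)$ give $d\alpha=1$ and $\alpha^2=1$. This forces $d=1$, which is excluded. The case $q=0$ is symmetric. Otherwise
\[
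 g_d(\alpha u^p)=g_e(\beta u^q)
\]
as rational functions of $u$. Both $g_d$ and $g_e$ have degree two, so $|p|=|q|=1$, and they have the same branch values. The equation $g_d(w)=y$ reads
\[
 (1-iy)w^2-2dw+(1+iy)=0,
\]
so the branch values of $g_d$ are the roots of $y^2=d^2-1$. Hence $d=e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
An element of finite order in $\mathrm{PGL}_3(\R)\cong\mathrm{SL}_3(\R)$ is conjugate to an element of $\mathrm{SO}(3)$. We may therefore assume that $\A$ is invariant under the rotation of the affine plane through $2\pi/k$. Let $m$ be the number of lines of $\A$ through the origin, and $h$ the number of affine lines of positive radius. Then $m+h\ge n-1$.

If $h=0$, then $\A$ contains the line at infinity, which has $n-1$ vertices. Assume $h>0$. A line of positive radius meets the $m$ lines through the origin in distinct points, so $r(\A)\ge m$. If all $h$ lines of positive radius are tangent to one circle centred at the origin, then also $r(\A)\ge h-1$. In that case
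\[
 r(\A)\ge\frac{m+h-1}2\ge\frac n2-1 .
\]

Now suppose that at least two positive radii occur. One of them is the radius of at most $h/2$ lines. After scaling and rotating, this radius is $1$ and $\ell\in\A$. Consider two sets of affine lines of $\A$: those of positive radius, and those of radius different from $1$. The first has $h$ members and the second has at least $m+h/2$. The larger of them, say $\mathcal B$, therefore has at least $\frac23(n-1)$ members. It is a union of orbits, and Proposition~\ref{prop:pairs} applies to any two of these.

Every orbit of affine lines has at least $k/2$ members. Thus the number $J$ of orbits in $\mathcal B$ satisfies
\[
 J\le\frac{2n}k\le\frac{\sqrt n}{20}.
\]
The orbit of $\ell$ has $k$ members, so $n\ge k\ge40\sqrt n$ and $n\ge1600$. At most two lines in each orbit are parallel or equal to $\ell$. Each of the other lines of $\mathcal B$ meets $\ell$ at a finite vertex, and there are at most $33J(J+1)$ coincident pairs among them. The number of vertices on $\ell$ is consequently at least
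\[
 \frac23(n-1)-2J-33J(J+1)
 \ \ge\ \frac23(n-1)-\frac{33}{400}\,n-\frac74\sqrt n
 \ \ge\ \frac n2 ,
\]
where the last step uses $\sqrt n\le n/40$.
\end{proof}

The pseudoline arrangements of~\cite{LPS14} have $k=(n-1)/3$ and $r\le4n/9$. For large $n$ they satisfy the symmetry hypothesis of Theorem~\ref{thm:rotation} but not its conclusion. Among arrangements with this much symmetry, the strong Dirac conjecture therefore holds for lines and fails for pseudolines.

\section{Why the ratios \texorpdfstring{$9:6:8:5$}{9:6:8:5} appear}\label{sec:ratios}

This section is not needed for the proofs. Replace the bounds $9N,6N,8N,5N$ in Theorem~\ref{thm:main} by integers $A,E,B,D$ whose ratios are close to $9:6:8:5$. Up to a bounded error,
\[
 \frac n2=2A+E+2B+4D .
\]
On the outermost line of each type, the ranges in Table~\ref{tab:cuts} that belong to a given denominator overlap and fill an interval. The numbers of vertices on these four lines are therefore, again up to bounded errors,
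\[
 5A+3D,\qquad 4E+2B+4D,\qquad E+\tfrac{14}3B+\tfrac{10}3D,\qquad
 \tfrac32A+E+\tfrac53B+\tfrac{163}{30}D .
\]
Their excesses over $n/2$ are
\begin{align*}
 \delta_1&=3A-E-2B-D, & \delta_2&=3E-2A,\\
 \delta_3&=\tfrac83B-2A-\tfrac23D, & \delta_4&=\tfrac{43}{30}D-\tfrac12A-\tfrac13B .
\end{align*}
To have $r=n/2+O(1)$, we need all four forms to be nonpositive. They satisfy
\begin{equation}\label{eq:relation}
 9\delta_1+3\delta_2+8\delta_3+10\delta_4=0 ,
\end{equation}
so they must all vanish. These are four conditions on three ratios, but~\eqref{eq:relation} makes one of them redundant, and the remaining three give
\[
 A:E:B:D=9:6:8:5 .
\]
Thus the same relation that makes the family exist also prevents any nearby choice of ratios from giving $r\le(1/2-\varepsilon)n$ for large $n$. The saving of $5/2$ in Theorem~\ref{thm:main} comes entirely from the constant terms in Table~\ref{tab:counts} and in the number of lines.

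\end{document}
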